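\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\qk}{\mathfrak q}

\numberwithin{equation}{section}
\title[Critical catenoids in all dimensions]
{Index and nullity of critical catenoids\\ in space forms of every dimension}
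\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 58J50, 58J55, 34B24}
\keywords{Free boundary minimal hypersurfaces, hyperbolic space, critical catenoid, Morse index, nullity, Riccati equation, bifurcation.}

\begin{document}

\begin{abstract}
We determine the Morse index and the nullity of the $n$-dimensional critical catenoid, for every $n\ge2$, in every geodesic ball of $\HH^{n+1}$, of $\RR^{n+1}$ and of the open hemisphere. Both are governed by one threshold for the eigenvalues of $\Sph^{n-1}$. We prove that this threshold increases strictly from $2(n-1)$ to $n^2-1$ as the ball passes from the hemisphere, through the Euclidean ball, to the whole of hyperbolic space. Hence each spherical harmonic degree $k\ge2$ with $k(k+n-2)<n^2-1$ loses stability in exactly one ball, and no higher degree is ever unstable. For $n=2$ this is the theorem of Dorofeev and Pigazzini that the index is four and the nullity two. For every $n\ge3$ the index in $\HH^{n+1}$ depends on the radius; in $\HH^4$ it jumps once, from five to ten. At each jump, embedded non-rotational free boundary minimal hypersurfaces diffeomorphic to $[0,1]\times\Sph^{n-1}$ bifurcate from the catenoid.
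\end{abstract}

\maketitle

\section{Introduction}

The critical catenoid in the unit ball of $\RR^3$ has Morse index four, by work of Devyver \cite{Devyver}, Smith and Zhou \cite{SmithZhou}, and Tran \cite{Tran}. Medvedev \cite{Medvedev} found the same value in geodesic balls of the hemisphere $\Sph^3_+$ and conjectured it in $\HH^3$. After partial results of Pigazzini \cite{PigRobin,PigLocal}, Dorofeev and Pigazzini \cite[Theorem~1]{DP} proved that the critical spherical catenoid in any geodesic ball of $\HH^3$ has index four and nullity two.

In higher dimensions the problem was studied in the Euclidean ball by Smith, Stern, Tran and Zhou \cite{SSTZ}. They proved that the logarithm of the index of the $n$-dimensional critical catenoid is asymptotic to $\sqrt n\log\sqrt n$, and they computed the index numerically for $n\le100$. In a curved space form there is a different problem for each radius, and we know of no previous determination of the index for $n\ge3$. We treat all dimensions and all radii together.

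To a geodesic ball of radius $r$ we attach the number
\[
c=\begin{cases}
\cos r&\text{in }\Sph^{n+1}_+,\quad 0<r<\pi/2,\\
1&\text{in }\RR^{n+1},\\
\cosh r&\text{in }\HH^{n+1}.
\end{cases}
\]
Thus $c\in(0,\infty)$ parametrizes the strictly convex geodesic balls of space forms up to scaling. Each ball carries one critical catenoid $\Sigma^n_c\cong[0,1]\times\Sph^{n-1}$, constructed in Sections~\ref{sec:geometry} and~\ref{sec:monotone}. Index and nullity refer to the second variation of volume, with the boundary free to move on the fixed supporting sphere. Let $h_k$ be the dimension of the space of spherical harmonics of degree $k$ on $\Sph^{n-1}$.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a real-analytic function $\mu_n$ on $(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] One has $\mathrm d\mu_n/\mathrm dc>0$ everywhere, and
\[
\lim_{c\to0}\mu_n(c)=2(n-1),\qquad\lim_{c\to\infty}\mu_n(c)=n^2-1 .
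\]
\item[(ii)] If $\ell\ge1$ is the largest integer with $\ell(\ell+n-2)<\mu_n(c)$, then
\[
\ind(\Sigma^n_c)=2+\sum_{k=1}^{\ell}h_k
=1+\binom{n+\ell-1}{\ell}+\binom{n+\ell-2}{\ell-1}.
\]
\item[(iii)] If $\mu_n(c)=k(k+n-2)$ for an integer $k\ge2$, then $\nul(\Sigma^n_c)=n+h_k$. Otherwise $\nul(\Sigma^n_c)=n$, and the kernel is induced by the rotations of the ball.
\end{enumerate}
\end{theorem}

Let $\bar k=\bar k(n)$ be the largest integer with $\bar k(\bar k+n-2)<n^2-1$, so that $\bar k/n\to(\sqrt5-1)/2$. By Theorem~\ref{thm:main}, the nullity exceeds $n$ for exactly $\bar k-1$ parameters
\[
c_2<\dots<c_{\bar k},\qquad \mu_n(c_k)=k(k+n-2).
\]
The index equals $n+2$ for small $c$, increases by $h_k$ just after $c_k$, and is otherwise constant. In all sufficiently large hyperbolic balls it is given by (ii) with $\ell=\bar k$. The first cases are as follows.
\begin{center}
\begin{tabular}{@{}cll@{}}
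\toprule
$n$ & Successive values of the index & Nullities at $c_2,\dots,c_{\bar k}$\\
\midrule
$2$ & $4$ & no such parameter\\
$3$ & $5,\ 10$ & $8$\\
$4$ & $6,\ 15$ & $13$\\
$5$ & $7,\ 21,\ 51$ & $19,\ 35$\\
$6$ & $8,\ 28,\ 78,\ 183$ & $26,\ 56,\ 111$\\
\bottomrule
\end{tabular}
\end{center}
The first row contains \cite[Theorem~1]{DP} together with the Euclidean and spherical index-four theorems. We have no closed form for $\mu_n(c)$, but Proposition~\ref{prop:series} identifies it through the unique positive root of an explicit series.

The modes of degree zero and one are handled largely as in \cite{DP}. The main difficulty is part (i), and its proof has two ingredients. First, in a suitable coordinate $t\in[0,1]$ on the profile curve, the threshold is determined by a Riccati equation in which the catenoid enters only through one function $\Theta(t)$. A maximum principle shows that the right-hand side decreases in $\Theta$ along the relevant solution. Second, $\Theta(t)$ increases with $c$ at each fixed $t\in(0,1)$. As in the work of Cerezo \cite{Cerezo}, we use the ambient curvature as a parameter, so that the three geometries form one analytic family.

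Section~\ref{sec:consequences} contains three consequences. For fixed $c$, the logarithm of the index is asymptotic to $c\sqrt n\log\sqrt n$, which extends the theorem of \cite{SSTZ} to curved balls (Corollary~\ref{cor:asymptotic}). The index depends on the radius in $\HH^{n+1}$ exactly when $n\ge3$, and in $\Sph^{n+1}_+$ exactly when $n\ge5$ (Corollary~\ref{cor:location}). For $n=2$ we obtain the index of all finite covers (Remark~\ref{rem:covers}).

Parise and Zhu \cite{PariseZhu} proved that the critical catenoid is the only properly embedded free boundary minimal annulus in the unit ball of $\RR^3$. The non-rotational minimal annuli that Cerezo \cite{Cerezo} found in $\HH^3$ are immersed, and bifurcate from multiple covers. Our second result shows that in higher dimensions embeddedness does not force rotational symmetry. We call a hypersurface of a ball \emph{rotational} if it is invariant under all rotations about some geodesic through the center.

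\begin{theorem}\label{thm:bifurcation}
Let $n\ge3$ and $2\le k\le\bar k(n)$. Then $\Sigma^n_{c_k}$ lies on a continuous curve of properly embedded free boundary minimal hypersurfaces in geodesic balls of space forms, all diffeomorphic to $[0,1]\times\Sph^{n-1}$, whose other members are not rotational. In particular, such non-rotational hypersurfaces exist in geodesic balls of $\HH^{n+1}$ for every $n\ge3$, and of $\Sph^{n+1}_+$ for every $n\ge5$.
\end{theorem}

The ball is allowed to vary along the curve, and we make no claim about a prescribed radius.

\section{Geometry of the catenoid family}\label{sec:geometry}

Throughout, $m=n-1$. For $\eps\in\RR$ we use the model
\[
\{x\in\RR^{n+1}:1+\eps|x|^2>0\},\qquad
\bar g=|dx|^2-\frac{\eps\,(x\cdot dx)^2}{x_0^2},\qquad x_0=\sqrt{1+\eps|x|^2}.
\]
It has constant curvature $-\eps$; for $\eps=1$ it is the hyperboloid, and for $\eps=-1$ the open hemisphere. The coordinates satisfy $\operatorname{Hess}x_j=\eps x_j\bar g$, and the field $V=x_0\,x$ satisfies $\bar\nabla V=x_0\operatorname{Id}$. The set $\{|x|\le R\}$ is a geodesic ball. Its parameter $c$ is the boundary value of $x_0$, and its boundary has principal curvatures $c/R$.

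We normalize the neck of the catenoid and let the curvature vary. Fix $\eps>-m/n$, put $K=\sqrt{1+\eps}$, and let $B(s)$ solve
\[
B''=\eps B+mK^2B^{-2m-1},\qquad B(0)=1,\quad B'(0)=0 .
\]
Primes on functions of $s$ denote $s$-derivatives. Set $v=B'$ and $\kappa=KB^{-n}$. Then $v'(0)=m+n\eps>0$, the solution is even and defined on $\RR$, and it has the first integral
\begin{equation}\label{eq:A}
A^2:=1+\eps B^2=v^2+\kappa^2B^2,\qquad A>0 .
\end{equation}
Let $\cs$ and $\sn$ be the solutions of $z''=\eps z$ with initial data $(1,0)$ and $(0,1)$, so that $\cs^2-\eps\sn^2=1$. With $\varphi(s)=\int_0^s\kappa BA^{-2}$, define
\begin{align*}
g_0&=A\cs\varphi,& f&=\frac BA(v\cs\varphi+\kappa\sn\varphi),& N&=\frac{\kappa B^2\cs\varphi-v\sn\varphi}A,\\
g_1&=A\sn\varphi,& w&=\frac BA(\kappa\cs\varphi+\eps v\sn\varphi),& M&=\frac{v\cs\varphi-\eps\kappa B^2\sn\varphi}A .
\end{align*}
These functions are analytic in $(s,\eps)$. The functions $g_1,f,M$ are odd, while $g_0,w,N$ are even with $g_0(0)=K$ and $w(0)=N(0)=1$. Expanding and using \eqref{eq:A} gives
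\begin{align}
N&=Bw-vg_1,& M&=vg_0-\eps Bf,\label{eq:a}\\
f&=B(\kappa g_1+M),& w&=B(\kappa g_0-\eps N),\label{eq:b}\\
g_1&=\kappa Bf-vN,& g_0&=\kappa Bw+vM,\label{eq:c}\\
\kappa B^2&=g_0N+g_1M,& v&=g_0M+\eps g_1N,\label{eq:d}\\
fw&=g_0g_1+MN,& \kappa B&=g_0w-\eps g_1f,\label{eq:e}\\
g_0f&=g_1w+Bv,& f^2+N^2&=g_1^2+B^2.\label{eq:f}
\end{align}

As long as $g_0>0$, consider the rotational hypersurface
\[
X(s,\omega)=(g_1(s),B(s)\,\omega),\qquad\omega\in\Sph^{n-1},
\]
on which $x_0=g_0$; compare \cite{doCarmoDajczer,Otsuki}. Its metric is $ds^2+B^2g_{\Sph^{n-1}}$, and $\nu=(-M,\kappa B\omega)$ is a unit normal. The eigenvalue of $\bar\nabla\nu$ in the angular directions is $\kappa$. Its eigenvalue on $X_s$ is $-m\kappa$, by $B''=\eps B+m\kappa^2B$ and the formula for $\operatorname{Hess}x_j$. Hence $X$ is minimal and $|\II|^2=nm\kappa^2$. Moreover $f=\bar g(V,X_s)$ and $N=\bar g(V,\nu)$. The formulas for $\operatorname{Hess}x_1$ and $\bar\nabla V$, and their traces along $X$, yield
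\begin{equation}\label{eq:ode}
\begin{gathered}
g_0'=\eps f,\qquad g_1'=w,\qquad N'=-m\kappa f,\qquad M'=m\kappa w,\\
f'=g_0+m\kappa N=ng_0-m\frac vBf,\qquad
w'=\eps g_1-m\kappa M=n\eps g_1-m\frac vBw .
\end{gathered}
\end{equation}
With \eqref{eq:c} and \eqref{eq:e}, it follows that
\begin{equation}\label{eq:wronsk}
(B^mN)'=-mB^{m-1}g_1,\qquad B^m(f'w-fw')=nK .
\end{equation}
On functions of $s$ the Laplacian is $\Delta z=B^{-m}(B^mz')'$. Differentiating once more gives
\begin{equation}\label{eq:laplace}
\Delta g_i=n\eps g_i,\quad \Delta N=-|\II|^2N,\quad\Delta M=-|\II|^2M,\quad\Delta v=(n\eps-|\II|^2)v .
\end{equation}

\subsection{The free boundary piece}

\begin{lemma}\label{lem:truncation}
The function $N$ has a first positive zero $S$, which is simple. The functions $g_0,w$ are positive on $[0,S]$, and $g_1,f,M,v$ are positive on $(0,S]$. Moreover,
\begin{equation}\label{eq:ineq}
M>m\kappa g_1\quad\text{and}\quad ng_0g_1>fw\qquad\text{on }(0,S].
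\end{equation}
\end{lemma}

\begin{proof}
Let $(0,S)$ be the largest interval of this form on which $g_0,v,w,N$ are all positive. By \eqref{eq:ode}, $g_1$ and $M$ increase on it. The first identity in \eqref{eq:wronsk} then shows that $S<\infty$, and $g_1,M,f$ are positive on $(0,S]$ by \eqref{eq:b}.

If $\eps\ge0$, then $v'>0$ and $g_0\ge1$, so $v(S)>0$ and $g_0(S)>0$. If $\eps<0$, put $\Psi=g_0M$ and $W=B^m(v'\Psi-v\Psi')$. By \eqref{eq:ode} and \eqref{eq:laplace},
\[
W(0)=0,\qquad W'=-2\eps m\kappa B^mvfw>0\quad\text{on }(0,S).
\]
If $v(S)$ vanished, we would have $v'(S)\le0$ and $W(S)\le0$, which is impossible. Thus $v(S)>0$, and \eqref{eq:d} gives $g_0(S)>0$.

In both cases $w(S)>0$ by \eqref{eq:a}. Therefore $N(S)=0$, and $N'(S)=-m\kappa f<0$. Since $\kappa$ decreases, $M=\int_0^sm\kappa g_1'>m\kappa g_1$. Finally, $(ng_0g_1-fw)'=2mvfw/B>0$.
\end{proof}

The critical catenoid is $\Sigma(\eps)=X([-S,S]\times\Sph^{n-1})$. It is embedded because $g_1'>0$. By \eqref{eq:f}, $(|X|^2)'=2g_0f$, so its interior lies inside the ball $\{|x|\le|X(S,\omega)|\}$. It meets the boundary sphere orthogonally because $N(S)=0$. The parameter of this ball and the principal curvature $\sigma$ of its boundary are analytic in $\eps$. By \eqref{eq:a}, \eqref{eq:f} and \eqref{eq:ode},
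\begin{equation}\label{eq:sigma}
c=g_0(S),\qquad \sigma=\frac{g_0}f=\frac{f'}f=\frac{B'}B=\frac{g_1'}{g_1}\quad\text{at }s=S .
\end{equation}

\section{A monotone quantity along the family}\label{sec:monotone}

On $[0,S]$ define
\[
t=\frac{g_1M}{\kappa B^2}=\frac{B^{m-1}g_1M}K,\qquad
\Theta=\frac{g_0g_1}{fw},\qquad D=1+(m-1)\Theta,\qquad y=\frac fw .
\]
By \eqref{eq:d} and \eqref{eq:e},
\begin{equation}\label{eq:complement}
1-t=\frac{g_0N}{\kappa B^2},\qquad1-\Theta=\frac{MN}{fw},\qquad
\delta:=\frac{1-\Theta}{t(1-t)}=\frac{\kappa^2B^4}{g_0g_1fw}.
\end{equation}
In particular $\delta$ is regular at $s=S$. Since $f'(0)=nK$, we have $\Theta=1/n$ at $s=0$. Also $\Theta=1$ at $s=S$, and $1/n<\Theta<1$ in between by \eqref{eq:ineq}. By \eqref{eq:wronsk}, $y'>0$. Using \eqref{eq:b} and \eqref{eq:c}, we find
\begin{equation}\label{eq:tprime}
t'=\frac{B^{m-2}}K\bigl((m-1)g_1(vM+\kappa Bw)+Bw(M+\kappa g_1)\bigr)=\frac{B^{m-2}fw}K\,D .
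\end{equation}
Thus $t$ increases from $0$ to $1$. It is even in $s$, with $t=ms^2+O(s^4)$. Consequently every analytic function of $(s,\eps)$ that is even in $s$ is an analytic function of $(t,\eps)$ for $0\le t\le1$. A subscript $t$ denotes $\partial/\partial t$, and a dot denotes $\partial/\partial\eps$ \emph{at fixed $t$}.

Put $p=(g_1/B)^2$ and $q=(B/g_0)^2$. By \eqref{eq:a}, $(\log p)'=2N/(Bg_1)$ and $(\log q)'=2M/(Bg_0)$. Dividing by \eqref{eq:tprime} gives
\begin{equation}\label{eq:pq}
(\log p)_t=\frac{2(1-\Theta)}{tD},\qquad(\log q)_t=\frac{2(1-\Theta)}{(1-t)D}.
\end{equation}
By \eqref{eq:b},
\begin{equation}\label{eq:denominators}
p+t=\frac{g_1f}{\kappa B^3},\qquad1-(1-t)\eps q=\frac w{\kappa Bg_0},
\end{equation}
and the second identity in \eqref{eq:e} becomes
\begin{equation}\label{eq:delta}
\delta=\frac1{p+t}-\frac{\eps q}{1-(1-t)\eps q}.
\end{equation}
We also record that, by \eqref{eq:ineq},
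\begin{equation}\label{eq:pbound}
p=\frac{\kappa g_1}M\,t<\frac tm\qquad(0<t\le1).
\end{equation}

\begin{proposition}\label{prop:Theta}
One has $\dot\Theta>0$ for $0<t<1$. Moreover $\dot c>0$, and $\eps\mapsto c$ maps $(-m/n,\infty)$ onto $(0,\infty)$.
\end{proposition}

\begin{proof}
Set
\[
\alpha=\frac{\dot p}p,\qquad\beta=1+\eps\frac{\dot q}q,\qquad G=\alpha+y^2\beta .
\]
Since $p=t/m+O(t^2)$ and $q|_{t=0}=1/(1+\eps)$, these functions are analytic on $[0,1]$, with $\alpha(0)=G(0)=0$ and $\beta(0)=K^{-2}$. Differentiating \eqref{eq:delta} and using \eqref{eq:denominators}, we obtain
\begin{equation}\label{eq:dots}
\dot\delta=-\frac{\kappa^2B^4}{f^2}\,G,\qquad
\dot\Theta=t(1-t)\frac{\kappa^2B^4}{f^2}\,G .
\end{equation}
The derivative of $(1-\Theta)/D$ with respect to $\Theta$ is $-m/D^2$. Hence \eqref{eq:pq} gives
\[
\alpha_t=-(1-t)\,bG,\qquad\beta_t=-\eps t\,bG,\qquad b=\frac{2m\kappa^2B^4}{f^2D^2}>0,
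\]
and therefore
\begin{equation}\label{eq:G}
G_t=(y^2)_t\,\beta-(1-t+\eps ty^2)\,bG .
\end{equation}
Near $t=0$, both $f^2$ and $y^2$ equal $n^2K^2t/m+O(t^2)$, and $b=1/(2t)+O(1)$. Letting $t\to0$ in \eqref{eq:G} gives $G_t(0)=2n^2/(3m)$. Thus $G>0$ for small $t>0$.

Suppose that $G$ has a first zero $t_1\in(0,1]$. Then $\alpha$ decreases strictly on $(0,t_1)$, so $\alpha(t_1)<0$. As $G(t_1)=0$, this forces $\beta(t_1)>0$. Now \eqref{eq:G} gives $G_t(t_1)>0$, which is impossible at a first zero. Hence $G>0$ and $\alpha<0$ on $(0,1]$, and the first assertion follows from \eqref{eq:dots}.

At $t=1$ we have $\eps q(1+p)=1-c^{-2}$, so \eqref{eq:delta} reads $c^{-2}=(1+p)\,\delta$. Both factors are positive and have negative $\eps$-derivative. Thus $\dot c>0$.

For $\eps>0$ we have $c\ge g_0(0)=K$, so $c\to\infty$ as $\eps\to\infty$. The functions of Section~\ref{sec:geometry} extend analytically to $\eps=-m/n$, where $B\equiv1$, $N=\cs(s/K)$ and $g_0=KN$. The first zero of this $N$ is simple, and $g_0$ vanishes there. Hence $c\to0$ as $\eps\to-m/n$.
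\end{proof}

We may therefore define $\Sigma^n_c$ as the unique $\Sigma(\eps)$ with $g_0(S)=c$, rescaled to curvature $\pm1$ if $\eps\ne0$. For $n=2$ and $\eps>0$, the monotonicity of the radius was proved by another method in \cite[Section~8]{DP}.

\section{The index form and its radial problems}\label{sec:spectral}

The second variation of $\Sigma=\Sigma(\eps)$ is (see \cite[Section~5]{Medvedev})
\[
Q[z]=\int_\Sigma\bigl(|\nabla z|^2+(n\eps-|\II|^2)z^2\bigr)-\sigma\int_{\partial\Sigma}z^2,\qquad z\in H^1(\Sigma).
\]
Its operator is $J=-\Delta+n\eps-|\II|^2$, with the Robin condition $\partial_\eta z=\sigma z$ for the outward conormal $\eta$. Rescaling changes neither its index nor its nullity. For real $\mu\ge0$, let
\[
J_\mu z=-B^{-m}(B^mz')'+\Bigl(n\eps+\frac\mu{B^2}-nm\kappa^2\Bigr)z,\qquad
\pm z'(\pm S)=\sigma z(\pm S),
\]
acting in $L^2((-S,S),B^m\dd s)$, and let $\qk_\mu$ be its quadratic form. The spherical harmonics of degree $k$ lead to $h_k$ copies of this problem, with $\mu=k(k+n-2)$.

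Let $\lambda_1(\mu)<\lambda_2(\mu)<\cdots$ be its eigenvalues. By Sturm--Liouville theory \cite{Zettl}, they are simple and the $j$th eigenfunction has exactly $j-1$ interior zeros. That eigenfunction is therefore even for odd $j$ and odd for even $j$. Each $\lambda_j$ is analytic in $(\mu,\eps)$, and $\partial_\mu\lambda_j\ge B(S)^{-2}>0$.

The function $B$ satisfies the Robin condition by \eqref{eq:sigma}, and $J_\mu B=(\mu-m)B^{-1}-nm\kappa^2B$. Integration by parts gives
\begin{equation}\label{eq:groundB}
\qk_\mu[Bz]=\int_{-S}^S\Bigl(B^{m+2}z'^2+B^m\bigl(\mu-m-nm\kappa^2B^2\bigr)z^2\Bigr)\dd s .
\end{equation}

\section{The modes of degree zero and one}\label{sec:low}

For $\eps>0$, the arguments in this section are those of \cite[Section~5]{DP}, written in dimension $n$.

\begin{proposition}\label{prop:low}
For every $\eps>-m/n$,
\[
\lambda_2(0)<0<\lambda_3(0),\qquad\lambda_1(m)<0=\lambda_2(m).
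\]
The Robin kernel of $J_m$ is spanned by $f$.
\end{proposition}

\begin{proof}
We have $(v/B)'=n\kappa^2-B^{-2}$. Differentiating the last expressions for $f'$ and $w'$ in \eqref{eq:ode} therefore gives
\begin{equation}\label{eq:Jm}
J_mf=J_mw=0 .
\end{equation}
The odd function $f$ satisfies the Robin condition by \eqref{eq:sigma} and vanishes only at $0$. Hence $\lambda_2(m)=0$. It follows that $\lambda_1(m)<0$ and $\lambda_2(0)<0$.

By \eqref{eq:laplace} and Lemma~\ref{lem:truncation}, $N$ is a first Dirichlet eigenfunction of $J_0$, with eigenvalue $n\eps$. The span of the first three Robin eigenfunctions contains some $z\ne0$ with $z(\pm S)=0$. It is not a multiple of $N$, because $N$ violates the Robin condition. Hence $n\eps\|z\|^2<\qk_0[z]\le\lambda_3(0)\|z\|^2$. This proves $\lambda_3(0)>0$ for $\eps\ge0$.

For $\eps<0$ it suffices, by continuity, to exclude an even Robin eigenfunction of $J_0$ with eigenvalue zero. Rescale the family to the unit sphere, and let $r(\eps)$ be the supporting radius. Then $\dot r\ne0$ by Proposition~\ref{prop:Theta}. The normal velocity $\psi$ of the family is an even solution of $J_0\psi=0$. It is nonzero on the neck, whose distance from the center is $\arcsin\sqrt{-\eps}$. Thus it spans the even solutions.

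We use the Robin defect identity of \cite[Theorem~3.1]{PigCaps}, which here is obtained as follows, with all quantities taken in the unit sphere. Under the normal variation $\psi\nu$, the function $N=\bar g(V,\nu)$ varies by $g_0\psi-f\psi'$, and the boundary moves in the conormal direction with speed $\dot r$. Since $N$ remains zero on the boundary, $g_0\psi-f\psi'+N'\dot r=0$ there. Equivalently,
\[
\psi'-\sigma\psi=-m\kappa\,\dot r\ne0 .
\]
So $\psi$ does not satisfy the Robin condition.
\end{proof}

\section{The threshold for the higher modes}\label{sec:higher}

By Proposition~\ref{prop:low} there is a unique $\mu_*>m$ with $\lambda_1(\mu_*)=0$, and it is analytic in $\eps$. Write
\[
\mu_*=m(1+\tau),\qquad\tau>0,
\]
and let $u$ be the corresponding positive even eigenfunction with $u(0)=1$.

\subsection{A Riccati equation}

By \eqref{eq:Jm}, the evenness of $u$ and $w$, and the Robin condition for $u$ and $f$,
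\begin{equation}\label{eq:two}
B^m(u'w-uw')=m\tau\int_0^sB^{m-2}uw,\qquad
B^m(f'u-fu')=m\tau\int_s^SB^{m-2}uf .
\end{equation}
Define an even function $\xi$ by the first of the following formulas; the second is then a consequence of \eqref{eq:wronsk}:
\[
\xi=\frac{B^mf\,(u'w-uw')}{nKu},\qquad1-\xi=\frac{B^mw\,(f'u-fu')}{nKu}.
\]
As a function of $t$, it satisfies $\xi(0)=0$, $\xi(1)=1$, and $0<\xi<1$ in between. Differentiation gives
\[
\xi'=\frac{nK}{B^mfw}\,\xi(1-\xi)+\frac{m\tau}{nK}B^{m-2}fw .
\]
By \eqref{eq:complement}, $t(1-t)=\Theta(1-\Theta)(B^{m-1}fw/K)^2$. Dividing by \eqref{eq:tprime}, we arrive at
\begin{equation}\label{eq:riccati}
\xi_t=F(\Theta,E,\tau):=\frac{n\Theta(1-\Theta)E+m\tau/n}{1+(m-1)\Theta},
\qquad E=\frac{\xi(1-\xi)}{t(1-t)} .
\end{equation}
The function $E$ is analytic on $[0,1]$ and equals $\xi_t$ at both endpoints. Since $\Theta$ equals $1/n$ and $1$ there, \eqref{eq:riccati} gives $E(0)=\tau$ and $E(1)=\tau/n$.

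\begin{lemma}\label{lem:E}
One has $\tau>1$ and $E\le\tau$. For $0<t<1$, the partial derivative $F_\Theta$ is negative at $(\Theta(t),E(t),\tau)$.
\end{lemma}

\begin{proof}
The identity
\[
1+(m-1)\Theta-n\Theta(1-\Theta)-\frac mn=\frac{(n\Theta-1)^2}n
\]
shows that
\begin{equation}\label{eq:Fbound}
0<\xi_t<\max\{E,\tau\}\qquad(0<t\le1).
\end{equation}
Suppose that $\max E>\max\{\tau,1\}$. The maximum is then attained in $(0,1)$, where $(1-2\xi)\xi_t=(1-2t)E$. By \eqref{eq:Fbound}, $|1-2t|\le|1-2\xi|$ at that point. This says $E\le1$, a contradiction. Hence $E\le\max\{\tau,1\}$. If $\tau\le1$, then \eqref{eq:Fbound} gives $\xi_t<1$, contrary to $\xi(1)-\xi(0)=1$. Thus $\tau>1$ and $E\le\tau$.

Finally,
\[
D^2F_\Theta=nE\bigl(1-2\Theta-(m-1)\Theta^2\bigr)-\frac{m(m-1)}n\,\tau .
\]
The right-hand side is strictly decreasing in $\Theta>0$. At $\Theta=1/n$ it equals $m(m-1)(E-\tau)/n\le0$. Since $\Theta(t)>1/n$, the claim follows.
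\end{proof}

\subsection{Monotonicity and limits}

\begin{proposition}\label{prop:threshold}
One has $\dot\tau>0$. Moreover $\tau\to1$ as $\eps\to-m/n$, and $\tau\to n$ as $\eps\to\infty$.
\end{proposition}

\begin{proof}
The function $\dot\xi$ is analytic on $[0,1]$ and vanishes at both endpoints. By \eqref{eq:riccati},
\[
\dot\xi_t-a\dot\xi=F_\Theta\dot\Theta+\frac m{nD}\,\dot\tau,\qquad
a=\frac{n\Theta\,\delta\,(1-2\xi)}D .
\]
The coefficient $a$ is continuous on $(0,1]$, and $a=1/(2t)+O(1)$ near $0$. The integrating factor $P(t)=\exp\int_t^1a$ is therefore $O(t^{-1/2})$, and $P\dot\xi$ tends to zero at both endpoints. Integration yields
\[
\dot\tau\int_0^1\frac{mP}{nD}\dd t=-\int_0^1PF_\Theta\dot\Theta\dd t .
\]
The right-hand side is positive by Lemma~\ref{lem:E} and Proposition~\ref{prop:Theta}.

Since $\kappa B\le K$, formula \eqref{eq:groundB} with $Bz=u$ gives $\tau\le nK^2=n(1+\eps)$. Together with $\tau>1$, this proves the first limit.

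For $\eps>0$ we have $q<1/\eps$ and $q|_{t=0}=1/(1+\eps)$. Since $D\le m$, \eqref{eq:pq} gives
\[
\int_0^1(1-\Theta)\dd t\le\frac m2\log\Bigl(1+\frac1\eps\Bigr).
\]
On the other hand,
\[
\xi_t-\frac\tau n=\frac{1-\Theta}D\Bigl(n\Theta E+\frac{(m-1)\tau}n\Bigr)
\]
lies between $0$ and $(n+1)\tau(1-\Theta)$. Integrating gives $0\le\frac1\tau-\frac1n\le\frac{n^2-1}2\log(1+\frac1\eps)$, which proves the second limit.
\end{proof}

\subsection{An equation for the threshold}

Consider the measure
\[
\mathrm d\varpi=\frac m{nD}\dd t=\frac m{nK}B^{m-2}fw\dd s
\]
and, for $j\ge1$, the positive numbers
\[
I_j=\int_{0<t_1<\dots<t_j<1}\ \prod_{i=2}^j\Bigl(\frac{y(t_i)}{y(t_{i-1})}-1\Bigr)\dd\varpi(t_1)\cdots\mathrm d\varpi(t_j).
\]

\begin{proposition}\label{prop:series}
The number $\tau$ is the unique positive solution of $\sum_{j\ge1}I_j\tau^j=1$. In addition,
\begin{equation}\label{eq:twosided}
\tau I_1+\tau^2I_2<1\le\tau I_1+\tau^2I_2\,e^{\tau I_1}.
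\end{equation}
\end{proposition}

\begin{proof}
Let $U=u/w$. Since $y'=nK/(B^mw^2)$, the first identity in \eqref{eq:two} integrates to
\[
U(t)=1+\tau\int_0^t\Bigl(\frac{y(t)}{y(t_1)}-1\Bigr)U(t_1)\dd\varpi(t_1).
\]
This Volterra equation is solved by iteration, since $y$ is bounded and $\mathrm d\varpi/y$ has a smooth density in $s$. The second identity in \eqref{eq:two}, at $s=0$, reads $\tau\int_0^1U\dd\varpi=1$. Substituting the iterated series gives the equation, whose left-hand side increases in $\tau$.

For numbers $a_i\ge1$ one has $\prod(a_i-1)\le\prod a_i-1$. Hence $I_j\le I_2I_1^{j-2}/(j-2)!$ for $j\ge2$, and \eqref{eq:twosided} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\mu_n(c)=\mu_*$, where $\eps$ corresponds to $c$ under Proposition~\ref{prop:Theta}. Analyticity and part (i) follow from Propositions~\ref{prop:Theta} and~\ref{prop:threshold}.

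For $\mu>m$ we have $\lambda_2(\mu)>\lambda_2(m)=0$, and $\lambda_1(\mu)$ has the sign of $\mu-\mu_*$. With Proposition~\ref{prop:low}, this gives the following count, multiplicities included.
\begin{center}
\begin{tabular}{@{}lcc@{}}
\toprule
Degree & Negative eigenvalues & Zero eigenvalues\\
\midrule
$k=0$ & $2$ & $0$\\
$k=1$ & $n$ & $n$\\
$k\ge2$, $k(k+n-2)<\mu_*$ & $h_k$ & $0$\\
$k\ge2$, $k(k+n-2)=\mu_*$ & $0$ & $h_k$\\
$k\ge2$, $k(k+n-2)>\mu_*$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Products of radial eigenfunctions and spherical harmonics form an orthogonal basis of $L^2(\Sigma)$, so the table accounts for the whole nonpositive spectrum of $Q$. Since
\[
h_0=1,\qquad h_1=n,\qquad\sum_{k=0}^\ell h_k=\binom{n+\ell-1}\ell+\binom{n+\ell-2}{\ell-1},
\]
we obtain the formulas in (ii) and (iii).

The kernel in degree one is spanned by the functions $f\omega_j$, $1\le j\le n$. The rotation field $x_1\partial_{j+1}-x_{j+1}\partial_1$ has normal component $B(\kappa g_1+M)\,\omega_j$, which equals $f\omega_j$ by \eqref{eq:b}.
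\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{corollary}\label{cor:asymptotic}
For each fixed $c>0$,
\[
\lim_{n\to\infty}\frac{\mu_n(c)}{n^{3/2}}=c,\qquad
\lim_{n\to\infty}\frac{\log\ind(\Sigma^n_c)}{\sqrt n\,\log\sqrt n}=c .
\]
\end{corollary}

\begin{proof}
Fix $\eps>-1$ and let $n\to\infty$; constants may depend on $\eps$. On $[0,S]$ we have $0\le N\le B^{-m}$ by \eqref{eq:wronsk}. Hence \eqref{eq:f}, \eqref{eq:pbound}, \eqref{eq:b} and \eqref{eq:ineq} give
\begin{equation}\label{eq:fM}
1-B^{-2m}\le\frac{f^2}{B^2}\le\frac nm,\qquad\frac mn\,\frac fB\le M\le\frac fB .
\end{equation}
Also $M\le mKg_1$, because $M'=m\kappa g_1'$. Thus $1\ge t\ge B^{m-1}M^2/(mK^2)$, and \eqref{eq:fM} yields $B(S)^{m-1}=O(n)$. So $B\to1$ uniformly on $[0,S]$. Since $g_0^2=1+\eps B^2(1+p)$, also $g_0\to K$ uniformly. For fixed $t>0$, the relation $Kt=B^mM\sqrt p$ forces $B^m\to\infty$, so $f\to1$ boundedly.

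By \eqref{eq:complement}, $\Theta/(1-\Theta)=(g_0/M)^2\,t/(1-t)$. Hence $\Theta\ge t/C$ for a constant $C$, and $I_1=O(n^{-1}\log n)$. Since $yg_1=\Theta f^2/g_0$, the definition of $I_2$ gives
\begin{equation}\label{eq:I2}
n\Bigl(I_2+\frac{I_1^2}2\Bigr)=\frac m{nK}\int_0^1\frac{m\Theta}D\,\frac{f^2}{g_0}\,\mathcal A\dd t,
\qquad\mathcal A(t)=\frac1{g_1(t)}\int_0^tB^{m-2}w\dd g_1 .
\end{equation}
By \eqref{eq:e}, $B^mw=(K/g_0)(1+\eps tBf/M)$, so $B^{m-2}w\to1+\eps t$ uniformly. For $0<t_0<t$, \eqref{eq:pq} shows that $g_1(t_0)/g_1(t)\to1$. Thus the averaging measure in $\mathcal A(t)$ concentrates at $0$, and $\mathcal A(t)\to1$ boundedly. Likewise $m\Theta/D\to1$ boundedly for $t>0$. Dominated convergence in \eqref{eq:I2} gives $nI_2\to K^{-2}$.

The first inequality in \eqref{eq:twosided} now gives $\tau=O(\sqrt n)$, so $\tau I_1\to0$. Both inequalities together then give $\tau^2I_2\to1$. We have shown that $\mu_*/n^{3/2}\to K$ and $g_0(S)\to K$ for every fixed $K>0$. Taking $K$ slightly below and slightly above $c$, the monotonicity of $\mu_n$ gives the first limit. Hence $\ell\sim c\sqrt n$ in Theorem~\ref{thm:main}(ii), and $\log\ind(\Sigma^n_c)\sim\ell\log(n/\ell)$ gives the second.
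\end{proof}

\begin{corollary}\label{cor:location}
For $n=3,4$ the only degenerate parameter satisfies $c_2>1$. For $n\ge5$ one has $c_2<1<c_{\bar k}$. Thus the index of the critical catenoid is independent of the radius in $\HH^{n+1}$ if and only if $n=2$, and in $\Sph^{n+1}_+$ if and only if $n\le4$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to estimate $\mu_*$ at $\eps=0$. The comparisons with degree two were found numerically in \cite{SSTZ}; we give proofs. Here $K=g_0=1$ and $w=\kappa B=B^{-m}$. Put $Z=B(S)^{-2m}$. The condition $N(S)=0$ reads
\[
g_1=\int_1^{B}(x^{2m}-1)^{-1/2}\dd x=B\,(B^{2m}-1)^{-1/2}\qquad\text{at }s=S.
\]
Together with \eqref{eq:pbound}, this gives $Z<1/n$. Expanding at infinity, as in \cite[Section~3.1]{SSTZ}, we can also write it as
\begin{equation}\label{eq:FBseries}
L_m:=\frac1m\int_0^{\pi/2}\sin^{-1/m}\vartheta\dd\vartheta
=Z^{\frac{m-1}{2m}}\sum_{j\ge0}\binom{2j}j\frac{(2j+1)m}{(2j+1)m-1}\Bigl(\frac Z4\Bigr)^j=:R_m(Z).
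\end{equation}
The function $R_m$ is increasing. If $z$ is a positive even solution of $J_\mu z=0$ with $z'(S)>\sigma z(S)$, then its Wronskian with $u$ shows that $\mu>\mu_*$.

\emph{The case $n=3$.} The function $z=B^2+B^{-2}$ solves $J_6z=0$ \cite[Lemma~2.3.5]{SSTZ}. The inequality $z'(S)>\sigma z(S)$ is equivalent to $Z<1/3$. Thus $\mu_*<6$.

\emph{The case $n=4$.} We have $L_3=\Gamma(\frac13)\Gamma(\frac12)/(6\,\Gamma(\frac56))<0.7012$, while three terms of the series give $R_3(0.092)>0.7019$. Hence $v(S)^2=1-Z>0.908$. For $z=B^2\Phi(v^2)$, the equation $J_8z=0$ becomes
\[
x(1-x)\Phi_{xx}+\tfrac12(1-x)\Phi_x+\tfrac5{18}\Phi=0 .
\]
On $[0,1)$ it is solved by $\Phi=1-\sum_{j\ge1}a_jx^j$, where
\[
a_1=\frac59,\qquad a_{j+1}=\frac{(j+\frac13)(j-\frac56)}{(j+\frac12)(j+1)}\,a_j>0 .
\]
The function
\[
H(x):=\Phi+6(1-x)\Phi_x=-\frac73+\sum_{j\ge1}\frac{30j+7}{6j+3}\,a_jx^j
\]
is increasing. At $x=0.908$ the first nine terms of the sum exceed, respectively,
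\[
2.0738,\ \ 0.1515,\ \ 0.0516,\ \ 0.0246,\ \ 0.0137,\ \ 0.0085,\ \ 0.0055,\ \ 0.0038,\ \ 0.0027,
\]
whose total is $2.3357>7/3$. Thus $H(v(S)^2)>0$. Since $\Phi_x<0$, this implies that $z>0$ on $[0,S]$ and that $z'(S)>\sigma z(S)$. Hence $\mu_*<8$.

\emph{The lower bound for $n\ge5$.} We have $\int_0^SB^{-m}=g_1(S)$ and $n\int_0^SB^m=B(S)^mf(S)$ by \eqref{eq:ode}, and $g_1(S)=B(S)^{-m}f(S)$ by \eqref{eq:c}. So $\qk_{\mu_*}[B]\ge0$ and \eqref{eq:groundB} give $\mu_*\ge m+n^2mZ$. To prove $\mu_*>2n$, it is enough to show that $R_m(Z_0)<L_m$ for $Z_0=(n+1)/(n^2m)$. Put $\gamma=2/\sqrt e$. Jensen's inequality for the probability measure $\frac4\pi\sin^2\vartheta\dd\vartheta$ gives
\[
L_m=\frac{2m-1}{m(m-1)}\int_0^{\pi/2}\sin^{2-1/m}\vartheta\dd\vartheta\ge\frac{2m-1}{m(m-1)}\,\frac\pi4\,\gamma^{1/m}.
\]
On the other hand, $R_m(Z_0)\le\frac m{m-1}Z_0^{(m-1)/(2m)}(1-Z_0)^{-1/2}$. It remains to check that
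\[
m\sqrt{\frac{Z_0}{1-Z_0}}=\sqrt{\frac{m^3+2m^2}{m^3+2m^2-2}}<\frac\pi4\Bigl(2-\frac1m\Bigr)\bigl(\gamma\sqrt{Z_0}\bigr)^{1/m}.
\]
For $m\ge4$ the left-hand side is less than $1.011$, and $\gamma\sqrt{Z_0}>1.18/m$. Since $(1.18/m)^{1/m}$ increases for $m\ge4$, the right-hand side exceeds $\frac{7\pi}{16}(0.295)^{1/4}>1.012$.

\emph{The upper bound for $n\ge5$.} By \eqref{eq:delta} and \eqref{eq:pbound}, $\Theta\le(1+mt)/n$. Hence
\[
I_1\ge\int_0^1\frac{\mathrm dt}{2+(n-2)t}=\frac{\log(n/2)}{n-2},\qquad
\tau<\frac{n-2}{\log(n/2)} .
\]
This gives $\mu_*<18$ for $n=5$ and $\mu_*<32$ for $n=6$, and these are the values of $\bar k(\bar k+n-2)$. For $n\ge7$ it gives $\tau<\frac45(n-2)\le n-3$, that is, $\mu_*<n^2-1-3m$. Since $\bar k\le m$, the maximality of $\bar k$ gives $\bar k(\bar k+n-2)\ge n^2-1-(2\bar k+m)>\mu_*$.
\end{proof}

\begin{remark}\label{rem:covers}
For $n=2$, the number $k_*=\sqrt{\mu_2(c)}$ is the threshold frequency of \cite[Section~8]{DP}, where it is shown to lie in $(1,2)$ for hyperbolic balls. By Theorem~\ref{thm:main}, it increases strictly from $\sqrt2$ to $\sqrt3$ as $c$ runs through $(0,\infty)$. The same two endpoints appear in Cerezo's construction \cite[Theorem~1.1]{Cerezo}. The $d$-fold cover of $\Sigma^2_c$ has angular frequencies $j/d$, $j\in\mathbb Z$. It has one even negative direction for each $|j|<dk_*$ and one odd negative direction for each $|j|<d$, and no others since $\lambda_3(0)>0$. Its index is therefore
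\[
2d+2\lceil dk_*\rceil-2 .
\]
Its nullity is four if $dk_*$ is an integer and two otherwise. Each integer in $(d\sqrt2,d\sqrt3)$ occurs as $dk_*$ for exactly one ball.
\end{remark}

\section{Bifurcation of embedded hypersurfaces}\label{sec:bifurcation}

We use the theorem of Crandall and Rabinowitz \cite[Theorem~1.7]{CR} in the following form. Let $\mathcal F(\eps,\phi)$ be a smooth map between Banach spaces, defined near $(\eps_0,0)$, with $\mathcal F(\eps,0)=0$, and put $\mathcal L_\eps=D_\phi\mathcal F(\eps,0)$. Suppose that the kernel of $\mathcal L_{\eps_0}$ is spanned by $\phi_0\ne0$, that its range has codimension one, and that $(\partial_\eps\mathcal L_\eps)|_{\eps_0}\phi_0$ is not in this range. Then $\mathcal F$ vanishes on a continuous curve $(\eps(\zeta),\phi(\zeta))$, defined for small $\zeta$, with $\eps(0)=\eps_0$ and $\phi(\zeta)=\zeta\phi_0+o(\zeta)$.

\begin{proof}[Proof of Theorem~\ref{thm:bifurcation}]
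\emph{The nonlinear problem.} Let $\eps_0$ correspond to $c_k$. For $\eps$ near $\eps_0$, identify $\Sigma(\eps)$ with $\Sigma=[-1,1]\times\Sph^{n-1}$ by means of $s/S$. Since $\Sigma(\eps)$ meets its supporting sphere orthogonally, $\nu$ extends to a vector field tangent to that sphere and depending smoothly on $\eps$. By averaging, we take it invariant under $O(n)$ and the reflection $x_1\mapsto-x_1$. For small $\phi\in C^{2,1/2}(\Sigma)$, move each point of $\Sigma(\eps)$ along this field for time $\phi$. The result is a properly embedded hypersurface of the same ball. Let
\[
\mathcal F(\eps,\phi)\in C^{0,1/2}(\Sigma)\times C^{1,1/2}(\partial\Sigma)
\]
consist of its mean curvature and the cosine of its contact angle. Then $\mathcal F$ is smooth, $\mathcal F(\eps,0)=0$, and, with suitable signs,
\[
\mathcal L_\eps\phi=(J\phi,\ \partial_\eta\phi-\sigma\phi).
\]
We restrict all spaces to functions that are even in $s$ and invariant under $O(n-1)\subset O(n)$. The operator $\mathcal L_\eps$ is then Fredholm of index zero.

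\emph{Kernel and transversality.} Up to a factor, there is one $O(n-1)$-invariant spherical harmonic $Y_k$ of degree $k$. The fields $f\omega_j$ are odd in $s$. By Section~\ref{sec:proof}, the kernel of $\mathcal L_{\eps_0}$ is therefore spanned by $\phi_0=uY_k$.

Let $\Lambda(\eps)=\lambda_1(k(k+n-2))$, and let $\phi^\eps$ be a smooth family of corresponding eigenfunctions with angular factor $Y_k$ and $\phi^{\eps_0}=\phi_0$. Differentiating $\lambda_1(\mu_*)=0$ and using Proposition~\ref{prop:threshold}, we get
\[
\dot\Lambda(\eps_0)=-m\dot\tau\,\partial_\mu\lambda_1<0 .
\]
Differentiating $\mathcal L_\eps\phi^\eps=(\Lambda\phi^\eps,0)$ shows that $(\partial_\eps\mathcal L_\eps)|_{\eps_0}\phi_0$ equals $\dot\Lambda(\eps_0)(\phi_0,0)$ modulo the range of $\mathcal L_{\eps_0}$. By Green's formula, $(\phi_0,0)$ is not in this range. We obtain a curve $\Sigma_\zeta$ of properly embedded free boundary minimal hypersurfaces, smooth by elliptic regularity.

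\emph{Loss of symmetry.} The rotations about two distinct lines through the origin generate $SO(n+1)$, so each $\Sigma_\zeta$ has at most one axis of rotation. Suppose that $\Sigma_{\zeta_i}$ is rotational for a sequence $\zeta_i\to0$ with $\zeta_i\ne0$. The axes converge to the only axis of $\Sigma(\eps_0)$, which is the $x_1$-axis. By uniqueness they are preserved by $x_1\mapsto-x_1$, so they coincide with the $x_1$-axis for large $i$. Then $\phi(\zeta_i)$ does not depend on $\omega$. This contradicts $\phi(\zeta_i)/\zeta_i\to uY_k$. Hence $\Sigma_\zeta$ is not rotational for small $\zeta\ne0$.

By Corollary~\ref{cor:location}, we have $\eps_0>0$ for $k=\bar k$ and $n\ge3$, and $\eps_0<0$ for $k=2$ and $n\ge5$. In these cases $\eps(\zeta)$ has the sign of $\eps_0$ for small $\zeta$, and rescaling places $\Sigma_\zeta$ in a geodesic ball of $\HH^{n+1}$ or of $\Sph^{n+1}_+$, respectively.
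\end{proof}

\begin{thebibliography}{99}

\bibitem{Cerezo}
A.~Cerezo, \emph{Free boundary minimal annuli in geodesic balls of $\HH^3$}, arXiv:2502.20303.

\bibitem{CR}
M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{Devyver}
B.~Devyver, \emph{Index of the critical catenoid}, Geom. Dedicata \textbf{199} (2019), 355--371.

\bibitem{doCarmoDajczer}
M.~do Carmo and M.~Dajczer, \emph{Rotation hypersurfaces in spaces of constant curvature}, Trans. Amer. Math. Soc. \textbf{277} (1983), 685--709.

\bibitem{DP}
I.~Dorofeev and A.~Pigazzini, \emph{Index and nullity of critical spherical catenoids in hyperbolic three-space}, arXiv:2610.35651.

\bibitem{Medvedev}
V.~Medvedev, \emph{On free boundary minimal submanifolds in geodesic balls in $\HH^n$ and $\Sph^n_+$}, arXiv:2311.02409.

\bibitem{Otsuki}
T.~Otsuki, \emph{Minimal hypersurfaces in a Riemannian manifold of constant curvature}, Amer. J. Math. \textbf{92} (1970), 145--173.

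\bibitem{PariseZhu}
D.~Parise and J.~J. Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem{PigRobin}
A.~Pigazzini, \emph{Robin nullity in mode $|k|=1$ and asymptotic radius of the critical spherical catenoid}, arXiv:2605.11244.

\bibitem{PigLocal}
A.~Pigazzini, \emph{Analytic local resolution of Medvedev's Morse index conjecture for the critical spherical catenoid in $\HH^3$}, arXiv:2605.13562.

\bibitem{PigCaps}
A.~Pigazzini, \emph{A degenerate free boundary minimal annulus and non-uniqueness in spherical caps beyond the hemisphere}, arXiv:2607.23534.

\bibitem{SSTZ}
G.~Smith, A.~Stern, H.~Tran and D.~Zhou, \emph{On the Morse index of higher-dimensional free boundary minimal catenoids}, arXiv:1709.00977.

\bibitem{SmithZhou}
G.~Smith and D.~Zhou, \emph{The Morse index of the critical catenoid}, Geom. Dedicata \textbf{201} (2019), 13--19.

\bibitem{Tran}
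H.~Tran, \emph{Index characterization for free boundary minimal surfaces}, Comm. Anal. Geom. \textbf{28} (2020), 189--222.

\bibitem{Zettl}
A.~Zettl, \emph{Sturm--Liouville Theory}, Math. Surveys Monogr. \textbf{121}, Amer. Math. Soc., Providence, RI, 2005.

\end{thebibliography}

\end{document}
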